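\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SOS}{\mathcal{SOS}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sums of squares of matrix functions]{Sums of squares of matrix functions:\\ sharp conditions on the entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korobenko and Sawyer decomposed a $C^{4,2\delta}$ matrix function comparable to its diagonal into squares of $C^{2,\delta}$ vector fields and a residual block. They assumed inequalities for derivatives of the entries up to order four, governed by a parameter $\frac14\le\eps<1$, and left open their sharpness for $\eps>\frac14$.

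We show that the off diagonal inequalities can be replaced by the single size condition $|a_{kj}|\lesssim a_{kk}^{1/2+(2+\delta)\eps}$, where one may take $\eps\le\frac12$. The decomposition then exists if and only if the diagonal entries outside the residual block are sums of squares, and the exponent is optimal for every $\frac14\le\eps\le\frac12$. For those diagonal entries a one sided bound on fourth derivatives suffices, with no loss of H\"older exponent in any dimension. A second theorem gives sharp conditions, independent of $\eps$, for the entries that are not coupled to the residual block. Together these results settle the sharpness question. They hold for vector fields of every H\"older class from $C^{1,1}$ upward.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the regularity theory of a degenerate elliptic operator $\nabla^{\tr}\A(x)\nabla$ starts from a factorization $\A=\sum_jX_jX_j^{\tr}$ into squares of vector fields, as in H\"ormander \cite{Hor} and Christ \cite{Chr}. The square root of a nonnegative $C^2$ matrix function is Lipschitz \cite{Fre,PhSa}. Choi's biquadratic form \cite{Cho} shows that little more is true in general, see \cite[Section 4]{KoSa2}. The hypoellipticity theorem of Korobenko and Sawyer \cite{KoSa3} requires $C^{2,\delta}$ vector fields, which they obtain from the following result. Here and below all H\"older norms are finite on the whole of $\R^M$.

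\begin{theorem}[{\cite[Theorem 22]{KoSa2}}]\label{KS}
Let $1<p\le n$, $\frac14\le\eps<1$ and $0<\delta<\delta',\delta''<1$, where $\delta'=\frac{2\delta(1+\delta)}{2+\delta}$. Let $\A=[a_{kj}]\in C^{4,2\delta}(\R^M)$ be a symmetric $n\times n$ matrix function comparable to its diagonal, with $a_{pp}\approx\dots\approx a_{nn}$. Suppose that for $k<p$ and $j>k$,
\begin{align}
|\nabla^ia_{kk}|&\lesssim a_{kk}^{[1-i\eps]_++\delta'},&&1\le i\le4,\label{KSd}\\
|\nabla^ia_{kj}|&\lesssim\Big(\min_{l\le j^*}a_{ll}\Big)^{[\frac12+(2-i)\eps]_++\delta''},&&0\le i\le4,\label{KSo}
\end{align}
where $j^*=j$ if $j<p$ and $j^*=k$ otherwise. Then $\A$ is a finite sum of squares of $C^{2,\delta}$ vector fields plus a $C^{4,2\delta}$ block comparable to $a_{pp}\mathbb I_{n-p+1}$, in the sense of Definition \ref{decomp} below.
\end{theorem}

As $\eps$ grows, \eqref{KSd} asks less of the diagonal, while \eqref{KSo} requires smaller off diagonal entries. The sharpness of this tradeoff is addressed in \cite[Theorem 42]{KoSa2} for $\eps=\frac14$, and is left open there for $\frac14<\eps<1$.

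The diagonal entries pose a scalar problem. By the theorem of Fefferman and Phong \cite{FePh}, see also \cite{Gua,Tat,Bon}, nonnegative $C^{3,1}$ functions are sums of $C^{1,1}$ squares, and $C^2$ squares cannot be had in general \cite{BBCP}. For $f\in C^{4,2\delta}(\R^M)$ with $|\nabla^4f|\lesssim f^{\delta/(2+\delta)}$ and a power bound on the second derivatives, \cite[Theorem 2.1]{KoSa1} gives squares of class $C^{2,\delta_{M-1}}$, where $\delta_{M-1}\le\delta$ decreases with the dimension. (The form of this theorem quoted in \cite{KoSa2} has exponent $\delta$.) In the plane the bound on second derivatives can be dropped \cite{KoSa1}. MacDonald \cite[Theorem 3]{Mac} gives a planar theorem of every order without loss of exponent.

We now describe our results in the setting of Theorem \ref{KS}. Call an off diagonal entry $a_{kj}$ \emph{inner} if $k,j<p$, and \emph{outer} if $k<p\le j$.

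\begin{enumerate}
\item If $|\nabla a_{kk}|\lesssim a_{kk}^{1-\eps}$ and $|a_{kj}|\lesssim a_{kk}^{\frac12+(2+\delta)\eps}$ for $k<p$ and $j\ne k$, then the decomposition exists \emph{if and only if} these $a_{kk}$ are sums of $C^{2,\delta}$ squares (Theorem \ref{size}).

\item In every dimension, the upper bound $\partial_\Theta^4f\le Cf^{\frac{\delta}{2+\delta}}$ on directional derivatives makes a nonnegative $f\in C^{4,2\delta}$ a sum of $C^{2,\delta}$ squares (Theorem \ref{scalar}).

\item If the $a_{kk}$ with $k<p$ obey this bound, there is no tradeoff for inner entries. With $m=\min\{a_{kk},a_{jj}\}$, it is enough that $a_{kj}=o(m)$ and $|\nabla^2a_{kj}|\lesssim m^{\frac{1+\delta}{2+\delta}}$ (Theorem \ref{hess}).

\item None of the exponents $\frac12+(2+\delta)\eps$ (for $\frac14\le\eps\le\frac12$), $\frac{\delta}{2+\delta}$ and $\frac{1+\delta}{2+\delta}$ can be lowered, and $o(m)$ cannot be replaced by $O(m)$ (Theorem \ref{sharp}).
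\end{enumerate}

The proof of (2) is the Fefferman--Phong induction on dimension. The new ingredient is a growth inequality that survives the inductive step. The proof of (1) uses the $1$-Square Decomposition of \cite{KoSa2}, with interpolation in place of the assumed derivative bounds. For (3) we divide an off diagonal entry by a vector square root of a diagonal one. The counterexamples come from two explicit $2\times2$ polynomial matrices. The idea of passing from polynomial obstructions to flat examples is taken from \cite{BBCP,KoSa1,KoSa2}. The logical structure is as follows.
\[
\fbox{$\begin{array}{ccccc}
\fbox{Lemmas \ref{growth}, \ref{local}}&\longrightarrow&\fbox{Theorem \ref{scalar}}&\longrightarrow&\fbox{Lemma \ref{two}}\\
&&&&\downarrow\\
\fbox{Theorem \ref{size}}&\longleftarrow&\fbox{Lemma \ref{quot}}&\longrightarrow&\fbox{Theorem \ref{hess}}\\[2ex]
\fbox{Lemmas \ref{rigid}, \ref{glue}}&\longrightarrow&\fbox{Theorem \ref{sharp}}&&
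\end{array}$}
\]

\section{Statement of the main theorems}

Write $\sigma>0$ as $k+\alpha$, with $k$ an integer and $0<\alpha\le1$. Let $\C^\sigma$ be the space $C^{k,\alpha}$ with its usual norm, and let $[f]_\sigma$ be the $\alpha$-H\"older seminorm of $\nabla^kf$. Thus $\C^2=C^{1,1}$ and $\C^4=C^{3,1}$. We fix a real number $s\ge2$, and Theorem \ref{KS} corresponds to $s=2+\delta$. We write $\partial_h=h\cdot\nabla$, and $\Theta$ always denotes a unit vector. For nonnegative symmetric matrix functions, $\A\sim\mathbf B$ means $c\mathbf B\preccurlyeq\A\preccurlyeq C\mathbf B$ with positive constants $c,C$.

\begin{definition}
A scalar or matrix function is $\SOS_s$ if it equals $\mathbf G\mathbf G^{\tr}$ for some $\mathbf G\in\C^s$ with finitely many columns. A nonnegative symmetric $n\times n$ matrix function $\A\in\C^{2s}(\R^M)$ is \emph{admissible} if $\A\succcurlyeq\beta\A_{\diag}$ for some $0<\beta<1$, where $\A_{\diag}$ is the diagonal part of $\A$.
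\end{definition}

Since $\A\preccurlyeq n\A_{\diag}$ always holds, the last condition says that $\A\sim\A_{\diag}$. Put $\mathbf D_k=\sum_{l\ge k}a_{ll}\,\mathbf e_l\otimes\mathbf e_l$.

\begin{definition}\label{decomp}
Let $2\le p\le n+1$. A \emph{$p$-decomposition of order $s$} of $\A$ is an identity
\[
\A=\mathbf Z_1+\dots+\mathbf Z_{p-1}+\begin{bmatrix}0&0\\0&\mathbf Q_p\end{bmatrix}
\]
in which every term is in $\C^{2s}$, each $\mathbf Z_k$ is $\SOS_s$, and
\[
\mathbf Z_k+\mathbf D_{k+1}\sim\mathbf D_k,\qquad\mathbf Q_p\sim\diag(a_{pp},\dots,a_{nn}).
\]
When $p=n+1$ the block $\mathbf Q_p$ is absent, so that $\A$ itself is $\SOS_s$.
\end{definition}

If $a_{pp}\approx\dots\approx a_{nn}$, then $\mathbf Q_p\sim a_{pp}\mathbb I$ is quasiconformal in the terminology of \cite{KoSa2}. It is then also subordinate. Indeed, the classical inequality $|\nabla f|^2\lesssim f$ for nonnegative $f\in\C^2(\R^M)$, applied to $\xi^{\tr}\mathbf Q_p\xi$, gives $|\nabla\mathbf Q_p|^2\lesssim a_{pp}$, and hence $|(\partial_l\mathbf Q_p)\xi|^2\lesssim\xi^{\tr}\mathbf Q_p\xi$.

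\subsection{The diagonal theorem}

\begin{theorem}\label{scalar}
Let $f\in\C^{2s}(\R^M)$ be nonnegative, and suppose that
\begin{equation}\label{even}
\partial_\Theta^{2i}f\le Cf^{1-\frac is}\qquad\text{for all $\Theta$ and all integers }2\le i<s.
\end{equation}
Then $f$ is $\SOS_s$, and so is every $\C^{2s}$ function comparable to $f$.
\end{theorem}

For $s=2$ the hypothesis is empty and this is the Fefferman--Phong theorem. For $2<s\le3$ only fourth derivatives occur.

\subsection{The sum of squares theorems}

\begin{theorem}\label{size}
Let $\frac1{2s}\le\eps\le\frac12$ and $2\le p\le n+1$. Suppose that $\A$ is admissible and that for $k<p$,
\begin{align}
|\nabla a_{kk}|&\lesssim a_{kk}^{1-\eps},\label{grad}\\
|a_{kj}|&\lesssim a_{kk}^{\frac12+s\eps},\qquad j\ne k.\label{off}
\end{align}
Then $\A$ has a $p$-decomposition of order $s$ if and only if $a_{11},\dots,a_{p-1,p-1}$ are $\SOS_s$.
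\end{theorem}

Condition \eqref{grad} is automatic for $\eps=\frac12$, so larger values of $\eps$ are never needed. In the next theorem $m_{kj}=\min\{a_{kk},a_{jj}\}$. The notation $b=o(m)$ means that for every $\kappa>0$ there is $t>0$ with $|b|\le\kappa m$ wherever $m\le t$.

\begin{theorem}\label{hess}
Let $2\le p\le n+1$. Suppose that $\A$ is admissible, that $a_{kk}$ satisfies \eqref{even} for $k<p$, and that the inner entries satisfy
\begin{align}
a_{kj}&=o(m_{kj}),\label{small}\\
|\nabla^{2i}a_{kj}|&\lesssim m_{kj}^{1-\frac is}\qquad\text{for all integers $i$ with }2\le2i<s+1.\label{second}
\end{align}
If $p\le n$, suppose also that for some $\frac1{2s}\le\eps\le\frac12$, condition \eqref{grad} holds for $k<p$ and \eqref{off} holds for the outer entries. Then $\A$ has a $p$-decomposition of order $s$.
\end{theorem}

For $s\le3$, condition \eqref{second} involves only second derivatives. The case $s=2$, $p=n+1$ is a matrix version of the Fefferman--Phong theorem.

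\begin{corollary}
A nonnegative $C^{3,1}$ matrix function comparable to its diagonal is a finite sum of squares of $C^{1,1}$ vector fields if $a_{kj}=o(m_{kj})$ and $|\nabla^2a_{kj}|^2\lesssim m_{kj}$ for all $k\ne j$.
\end{corollary}

\begin{remark}\label{contains}
Theorem \ref{KS} is a special case of Theorem \ref{hess}, and also of Theorems \ref{scalar} and \ref{size} combined. Indeed, let $s=2+\delta\le3$, and assume \eqref{KSd} and \eqref{KSo} with $\eps\ge\frac14$, $\delta'\ge\frac{\delta}{2+\delta}$ and $\delta''\ge\frac\delta2$. The cases $i=4$ and $i=1$ of \eqref{KSd} give \eqref{even} and \eqref{grad}, the latter with $\min\{\eps,\frac12\}$ in place of $\eps$. The case $i=0$ of \eqref{KSo} gives \eqref{off} with this same parameter, and also \eqref{small}. The case $i=2$ gives \eqref{second}, since $1-\frac1s=\frac12+\frac{\delta}{4+2\delta}$.
\end{remark}

At the endpoint $\eps=\frac1{2s}$, with no residual block, both the off diagonal conditions and comparability to the diagonal can be dropped. Call a bounded function $\rho\ge0$ \emph{slow}, with constant $K\ge1$, if
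\[
\rho(y)\le K\big(\rho(x)+|x-y|\big)\qquad\text{for all }x,y.
\]
A function comparable to a slow one is slow. Condition \eqref{grad} makes $a_{kk}^\eps$ Lipschitz, hence slow.

\begin{theorem}\label{eigen}
Let $\A\in\C^{2s}(\R^M)$ be symmetric, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n\ge0$. If every $\lambda_k^{1/2s}$ is slow, then $\A$ is $\SOS_s$. In particular, an admissible $\A$ is $\SOS_s$ if \eqref{grad} holds with $\eps=\frac1{2s}$ for all $k$.
\end{theorem}

For $s=2+\delta$, the last condition follows if all diagonal entries satisfy \eqref{KSd} with $\eps=\frac14$. The case $n=1$ is essentially the square root theorem for flat H\"older functions of Ray and Schmidt-Hieber \cite{RaSc} and Jiang \cite{Jia}.

\subsection{The sharpness theorem}

By \emph{smooth} we mean $C^\infty$ with each derivative bounded. A matrix function is \emph{flat elliptical} if it is smooth and admissible, vanishes to infinite order at the origin, and is positive definite elsewhere.

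\begin{theorem}\label{sharp}
For each $s\ge2$ there are flat elliptical examples of the following kinds. In (1)--(3) the matrix is $2\times2$, and both diagonal entries satisfy \eqref{even}.
\begin{enumerate}
\item For each $\frac1{2s}<\eps\le\frac12$, a matrix function on $\R^3$ with no $2$-decomposition of order $s$, such that $|\nabla a_{11}|\lesssim a_{11}^{1-\eps}$, and $|a_{12}|\lesssim a_{11}^\alpha$ for every $\alpha<\frac12+s\eps$.
\item A matrix function on $\R^3$ that is not $\SOS_s$, but satisfies \eqref{second} and $|a_{12}|\le\frac32m_{12}$.
\item A matrix function on $\R^6$ that is not $\SOS_s$, but satisfies \eqref{small}, the cases $i\ge2$ of \eqref{second}, and $|\nabla^2a_{12}|\lesssim m_{12}^\alpha$ for every $\alpha<1-\frac1s$.
\item If $s>2$, a scalar function $f$ on $\R^3$ that is not $\SOS_s$, but satisfies the cases $i\ge3$ of \eqref{even}, and $|\nabla^4f|\lesssim f^\alpha$ for every $\alpha<1-\frac2s$.
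\end{enumerate}
\end{theorem}

Following the pattern of \cite[Theorem 42]{KoSa2}, call a smooth admissible matrix function a \emph{sharpness example at $\eps_0$} if it has no $p$-decomposition of any order $s>2$, although it satisfies \eqref{KSd} for every $\eps>\eps_0$ and \eqref{KSo} for every $\frac14\le\eps<\eps_0$. Here $\delta',\delta''>0$ may depend on $\eps$.

\begin{corollary}\label{answer}
Let $\frac14<\eps_0<1$. A sharpness example at $\eps_0$ exists if and only if $\eps_0<\frac12$, and then one may take $n=p=2$. There is never one with $p=n+1$.
\end{corollary}

\begin{remark}
Theorem \ref{sharp} weakens one hypothesis at a time, and its first part concerns an outer entry. We do not determine the least power $\gamma$ for which $|a_{kj}|\lesssim m_{kj}^\gamma$ alone suffices for the inner entries.
\end{remark}

\section{Square decompositions}

\subsection{Scaled norms and partitions of unity}

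For a ball $B$ of radius $r$, put $\|f\|_{\sigma,B}=\sup_B|f|+r^\sigma[f]_{\sigma,B}$. The Taylor polynomial of $f$ at the centre is bounded on $B$ by $C\|f\|_{\sigma,B}$. Equivalence of norms on polynomials of bounded degree therefore gives
\begin{equation}\label{interp}
r^j\sup_B|\nabla^jf|\le C\|f\|_{\sigma,B}\quad(j<\sigma),\qquad
r^\tau[f]_{\tau,B}\le C\|f\|_{\sigma,B}\quad(\tau\le\sigma).
\end{equation}
Thus $\|\cdot\|_{\sigma,B}$ is equivalent to the $\C^\sigma$ norm after rescaling $B$ to the unit ball, and it obeys the usual estimates for products and smooth compositions. Also, a locally bounded sequence with bounded seminorms $[\,\cdot\,]_\sigma$ has a subsequence converging locally uniformly, together with its derivatives of order less than $\sigma$. If the seminorms tend to zero, the limit is a polynomial.

The next lemma is the standard Whitney type construction.

\begin{lemma}\label{part}
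Let $\rho$ be slow with constant $K$ on $\Omega$, a ball or all of $\R^M$, and let $0<c\le\frac1{4K}$. There are balls $B_\nu=B(x_\nu,r_\nu)$, with $x_\nu\in\Omega$ and $r_\nu=c\rho(x_\nu)>0$, and functions $\psi_\nu\in C_c^\infty(B_\nu)$, with the following properties.
\begin{enumerate}
\item We have $\rho\approx\rho(x_\nu)$ on $B_\nu\cap\Omega$. Each ball meets boundedly many others, all of comparable radius.
\item $\sum\psi_\nu^2=1$ on $\{\rho>0\}$, and $\|\psi_\nu\|_{\sigma,B_\nu}\le C_\sigma$ for every $\sigma$.
\item If $\|f_\nu\|_{\sigma,B_\nu}\lesssim r_\nu^\sigma$, then $\sum\psi_\nu f_\nu\in\C^\sigma$. In particular, $f\in\C^\sigma(\Omega)$ if $f=0$ on $\{\rho=0\}$ and $\|f\|_{\sigma,B_\nu}\lesssim r_\nu^\sigma$.
\item Suppose that $\A=0$ on $\{\rho=0\}$, and that $\A=\mathbf G_\nu\mathbf G_\nu^{\tr}$ on $B_\nu$, where $\mathbf G_\nu$ has boundedly many columns and $\|\mathbf G_\nu\|_{s,B_\nu}\lesssim r_\nu^s$. Then $\A$ is $\SOS_s$ on $\Omega$.
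\end{enumerate}
The resulting norms and numbers of columns are controlled by $M$, $K$, $\sup\rho$ and the bounds assumed.
\end{lemma}

\begin{proof}
If $B(x,c\rho(x))$ meets $B(y,c\rho(y))$, then $\rho(y)\le K\rho(x)+\frac14(\rho(x)+\rho(y))$, so $\rho(y)\le2K\rho(x)$. Similarly $\rho$ lies between $\rho(x)/2K$ and $2K\rho(x)$ on $B(x,c\rho(x))\cap\Omega$. Choose a maximal family for which the balls $B(x_\nu,r_\nu/6K)$ are disjoint. Then the balls $B(x_\nu,r_\nu/2)$ cover $\{\rho>0\}$, and a volume count gives (1).

Fix $\vartheta\in C_c^\infty(B(0,1))$ equal to $\frac\pi2$ on $B(0,\frac12)$, and let $\vartheta_\nu(x)=\vartheta((x-x_\nu)/r_\nu)$. The functions $\psi_\nu=\sin\vartheta_\nu\prod_{\mu<\nu}\cos\vartheta_\mu$ satisfy (2), since $\sum\psi_\nu^2=1-\prod\cos^2\vartheta_\nu$.

In (3), the terms $\psi_\nu f_\nu$ are bounded in $\C^\sigma(\R^M)$ by \eqref{interp}, and any two points lie in boundedly many supports. Hence the partial sums are bounded in $\C^\sigma$, and their pointwise limit is in $\C^\sigma$. For (4), use (1) to split the balls into boundedly many families of disjoint balls, and apply (3) to $\sum\psi_\nu\mathbf G_\nu$ over each family.
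\end{proof}

\subsection{Proofs of the diagonal and eigenvalue theorems}

We first convert \eqref{even} into an inequality that contains no derivatives.

\begin{lemma}\label{growth}
Under the hypotheses of Theorem \ref{scalar}, for all $x,h\in\R^M$ and $t\ge1$,
\begin{align}
f(x+h)&\le C\big(f(x)+[\partial_h^2f(x)]_++|h|^{2s}\big),\label{G0}\\
f(x+th)&\le C\big(t^2f(x)+t^2f(x+h)+|th|^{2s}\big).\label{G}
\end{align}
\end{lemma}

\begin{proof}
Bound $f(x+h)$ by $f(x+h)+f(x-h)$ and expand. The odd terms cancel, and the even terms of order $2i\ge4$ are at most $Cf(x)^{1-i/s}|h|^{2i}\le C(f(x)+|h|^{2s})$. This proves \eqref{G0}.

Put $\varphi(t)=f(x+th)$, $H=\varphi''(0)$ and $\alpha=f(x)+|h|^{2s}$. By \eqref{G0}, inequality \eqref{G} follows once we show that $H\le C(\alpha+\varphi(1))$. Let $T\ge2$ be a large constant. We may assume that $H\ge T^{2s}\alpha$. Then \eqref{G0} gives $\|\varphi\|_{2s,(-T,T)}\le CHT^2$, with $C$ independent of $T$. By \eqref{interp}, $|\varphi''|\le CH$ and $|\varphi'''|\le CH/T$ on $(-T,T)$. From
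\[
0\le\varphi(\pm1/T)\le\alpha\pm\varphi'(0)/T+CH/T^2
\]
we obtain $|\varphi'(0)|\le CH/T$. Hence $\varphi(1)\ge H/2-CH/T\ge H/4$ if $T$ is large enough.
\end{proof}

\begin{lemma}\label{local}
Let $f\ge0$ have $\C^{2s}$ norm at most $K$ on $B(0,2)\subset\R^M$. Suppose that \eqref{G} holds with constant $K$ whenever $x,x+th\in B(0,2)$. Then on $B(0,1)$, $f$ is a sum of $N$ squares of functions with $\C^s$ norm at most $C$, where $N$ and $C$ depend only on $M,K,s$.
\end{lemma}

\begin{proof}
We use induction on $M$, the case $M=0$ being trivial. All constants below depend only on $M,K,s$. We may assume that the norm of $f$ is at most $1$. For $|x|<1$ let
\[
\rho(x)=\max_{0\le j<2s}|\nabla^jf(x)|^{\frac1{2s-j}}\le1.
\]
Taylor's formula gives $|\nabla^jf(y)|\le C(\rho(x)+|x-y|)^{2s-j}$, so $\rho$ is slow. Fix $x$ with $\rho=\rho(x)>0$, and put $\tilde f(h)=\rho^{-2s}f(x+\rho h)$ for $|h|<1$. This function has bounded $\C^{2s}$ norm, satisfies \eqref{G}, and has $\max_{j<2s}|\nabla^j\tilde f(0)|=1$. By Lemma \ref{part}(4), it suffices to decompose $\tilde f$, with uniform bounds, on a ball of fixed radius about $0$.

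We claim that there is a constant $\mu>0$ such that $\tilde f(0)\ge\mu$ or $\partial_\Theta^2\tilde f(0)\ge\mu$ for some $\Theta$. If both fail, then
\[
\tilde f(h)\le\tilde f(h)+\tilde f(-h)\le3\mu+C|h|^4,
\]
so $\tilde f\le C\mu$ on $B(0,\mu^{1/4})$. Now \eqref{G} with $t=\mu^{-1/4}$ gives $\tilde f(h)\le C(\mu^{1/2}+|h|^{2s})$ for $|h|<1$. Applying \eqref{interp} on $B(0,\mu^{1/4s})$, we get $|\nabla^j\tilde f(0)|\le C\mu^{(2s-j)/4s}$ for all $j<2s$. This is impossible for small $\mu$, and the claim follows.

Let $r>0$ be a much smaller constant. If $\tilde f(0)\ge r^2$, then $\tilde f^{1/2}$ has bounded $\C^s$ norm on a ball of fixed radius, and we are done. Otherwise nonnegativity gives $|\nabla\tilde f(0)|\le Cr$. After a rotation we have coordinates $(z,y)\in\R^{M-1}\times\R$ in which $\partial_y^2\tilde f\ge\mu/2$ for $|z|,|y|\le r_0$, where $r_0\le\frac12$ is independent of $r$.

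For $|z|<2r$ we have $|\partial_y\tilde f(z,0)|\le Cr$. So, if $r$ is small, $\tilde f(z,\cdot)$ attains its minimum over $|y|\le r_0$ at a unique critical point $Y(z)$, and $|Y(z)|\le Cr$. The implicit function theorem bounds $Y$ in $\C^{2s-1}$ and gives $|\nabla Y|\le C$, with $C$ independent of $r$. Put $F(z)=\tilde f(z,Y(z))$. Since $\nabla F(z)=(\nabla_z\tilde f)(z,Y(z))$, the function $F$ is bounded in $\C^{2s}$. Moreover,
\[
\tilde f(z,y)=F(z)+(y-Y(z))^2H(z,y),\qquad
H=\int_0^1(1-t)\,\partial_y^2\tilde f\big(z,Y+t(y-Y)\big)\,dt\ge\frac\mu4.
\]
As $H\in\C^{2s-2}$ and $2s-2\ge s$, the second term is the square of a function with bounded $\C^s$ norm.

It remains to check that $F$ inherits \eqref{G}. Let $|z|,|z+th|<2r$, and put $P=(z,Y(z))$ and $k=(h,Y(z+h)-Y(z))$. Then $|k|\le C|h|$, so the last coordinate of $P+tk$ has modulus at most $Cr\le r_0$. Because $F$ is a minimum,
\[
F(z+th)\le\tilde f(P+tk)\le C\big(t^2F(z)+t^2F(z+h)+|th|^{2s}\big).
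\]
The induction hypothesis applies to $F(rz)$, and decomposes $F$ on $|z|<r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
Inequality \eqref{G} holds for $f$, hence for every function comparable to $f$. Apply Lemma \ref{local} on translates of $B(0,2)$, and then Lemma \ref{part}(4) with $\rho\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eigen}]
Again it suffices to pass from the hypotheses on $B(0,2)$ to the conclusion on $B(0,1)$, with uniform bounds. We use induction on $n$, starting from $n=0$. Normalize so that $\rho=\lambda_1^{1/2s}\le1$, and for $\rho(x)>0$ let $\tilde\A(h)=\rho(x)^{-2s}\A(x+\rho(x)h)$. This rescaling preserves the hypothesis on the eigenvalues. In particular $\tilde\A$ is bounded on $B(0,1)$, and so it is bounded in $\C^{2s}$ by \eqref{interp}.

After conjugation by a constant orthogonal matrix, $\tilde a_{11}(0)=1$. Thus $\tilde a_{11}\ge\frac12$ on a ball $B(0,2r)$ of fixed radius. There we write $\tilde\A=ZZ^{\tr}+\diag(0,\mathbf Q)$ with $Z=\tilde a_{11}^{-1/2}\tilde\A\mathbf e_1$. Both $Z$ and $\mathbf Q$ are bounded in $\C^{2s}$. Let $C_1\ge1$ bound the eigenvalues of $\mathbf Q$, and let $\mathbf J$ have columns $C_1^{-1/2}Z,\mathbf e_2,\dots,\mathbf e_n$. Then $\tilde\A=\mathbf J\diag(C_1,\mathbf Q)\mathbf J^{\tr}$, with $\mathbf J$ and $\mathbf J^{-1}$ bounded. The min-max principle gives $\lambda_k(\mathbf Q)\approx\lambda_{k+1}(\tilde\A)$. So the induction hypothesis applies to $\mathbf Q(rh)$, and Lemma \ref{part}(4) completes the induction.

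For the last assertion, $\lambda_k^{1/2s}$ is comparable to the $k$th largest of the Lipschitz functions $a_{ll}^{1/2s}$, which is itself Lipschitz.
\end{proof}

\subsection{Three lemmas on off diagonal entries}

A quotient is defined to be zero where its denominator vanishes.

\begin{lemma}\label{quot}
Let $\eps\ge\frac1{2s}$ and $\gamma=\frac12+s\eps$. Suppose that $a,b,b'\in\C^{2s}(\R^M)$, that $a\ge0$ and $a^\eps$ is slow, and that $|b|,|b'|\lesssim a^\gamma$.
\begin{enumerate}
\item Then $bb'/a\in\C^{2s}$. Also $bu/a\in\C^s$ whenever $u\in\C^s$ and $|u|^2\lesssim a$.
\item Suppose further that $f\in\C^{2s}$ is $\SOS_s$, that $f^\eps$ is slow, that $|b|\lesssim f^\gamma$, and that $b^2\le(1-\beta)af$ with $\beta>0$. Then $f-b^2/a$ is $\SOS_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a ball of Lemma \ref{part} for $\rho=a^\eps$, with radius $r$. On the right of each estimate below, functions are evaluated at the centre of $B$. The function $a$ is comparable to a constant on $B$, and $r^{2s}\approx a^{2s\eps}\lesssim a$. Therefore
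\[
\|a\|_{2s,B}\lesssim a,\qquad\|1/a\|_{2s,B}\lesssim a^{-1},\qquad\|u\|_{s,B}\lesssim a^{\frac12},\qquad
\|b\|_{2s,B}\lesssim a^\gamma+r^{2s}\lesssim a^{\frac12}r^s,
\]
and likewise for $b'$. So $\|bb'/a\|_{2s,B}\lesssim r^{2s}$ and $\|bu/a\|_{s,B}\lesssim r^s$. Now (1) follows from Lemma \ref{part}(3).

For (2), write $f=|g|^2$ with $g\in\C^s$, and put $m=\min\{a,f\}$ and $q=b^2/(af)\le1-\beta$. Use the balls for $\rho=m^\eps$, with a constant $K$ valid for both $a^\eps$ and $f^\eps$. On each ball $a$ and $f$ are comparable to constants. As before,
\[
\|g\|_{s,B}\lesssim f^{\frac12},\qquad\|q\|_{s,B}\lesssim\frac{mr^{2s}}{af}\lesssim\frac{r^s}{f^{1/2}}\lesssim1.
\]
Hence $g_1=gq/(1+\sqrt{1-q})$ satisfies $\|g_1\|_{s,B}\lesssim r^s$, and so $g_1\in\C^s$. Finally $|g-g_1|^2=f(1-q)=f-b^2/a$.
\end{proof}

The point of the next lemma is that its constant does not depend on $L$.

\begin{lemma}\label{divide}
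Let $L:\R^M\to\R^N$ be linear. Let $q$ be a homogeneous polynomial of degree $j\ge1$ with $|q(\Theta)|\le\alpha|L\Theta|+\alpha'$ for all $\Theta$. Then $q(h)=w(h)\cdot Lh+e(h)$, where $w$ and $e$ are homogeneous polynomials of degrees $j-1$ and $j$. Their coefficients are at most $C\alpha$ and $C\alpha'$ respectively, with $C=C(M,j)$.
\end{lemma}

\begin{proof}
Choose orthonormal coordinates in which the vectors $L\mathbf e_i$ are orthogonal, with lengths $R_1\ge\dots\ge R_M$. Write $q=\sum_ih_iq_i(h_i,\dots,h_M)$. On the unit sphere of the subspace $h_1=\dots=h_{i-1}=0$ we have $|q|\le\alpha R_i+\alpha'$. So the coefficients of $q_i$ are at most $C(\alpha R_i+\alpha')$, and we can split $q_i=R_iq_i'+q_i''$ with coefficients at most $C\alpha$ and $C\alpha'$. It remains to note that $R_ih_i=R_i^{-1}L\mathbf e_i\cdot Lh$ when $R_i\neq0$.
\end{proof}

\begin{lemma}\label{two}
Let $a_1,a_2\in\C^{2s}(\R^M)$ be nonnegative and satisfy \eqref{even}, and put $m=\min\{a_1,a_2\}$. There is a constant $C_0$, depending only on $a_1$ and $a_2$, with the following property. If $b\in\C^{2s}$ satisfies $|b|\le m$ and, for some $\Lambda$,
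\[
|\nabla^{2i}b|\le\Lambda m^{1-\frac is},\qquad2\le2i<s+1,
\]
then $\begin{bmatrix}C_0a_1&b\\b&C_0a_2\end{bmatrix}$ is $\SOS_s$.
\end{lemma}

\begin{proof}
By Theorem \ref{scalar}, $a_k=|g_k|^2$ with $g_k\in\C^s(\R^M;\R^N)$. We may assume that $\Lambda\ge1+[b]_{2s}$. Constants $C,C_1,C_2$ will be independent of $b$ and $\Lambda$. The constants $C_\Lambda$, and those implied by $\lesssim$, may depend on $\Lambda$.

\textbf{Step 1: estimates along lines.} Fix $k\in\{1,2\}$ and a point $z$ with $d=a_k(z)^{1/2s}>0$. Put
\[
\tilde g(h)=d^{-s}g_k(z+dh),\qquad\tilde a=|\tilde g|^2,\qquad\tilde b(h)=d^{-2s}b(z+dh),\qquad L=\nabla\tilde g(0).
\]
Then $\tilde a(0)=1$, $[\tilde g]_s\le C$, $[\tilde b]_{2s}\le\Lambda$, $|\tilde b|\le\tilde a$ and $|\nabla^{2i}\tilde b|\le\Lambda\tilde a^{1-i/s}$. Fix $\Theta$ and let $R=1+[\partial_\Theta^2\tilde a(0)]_+^{1/2}$. By \eqref{G0},
\begin{equation}\label{line}
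\tilde a(t\Theta)\le C(1+R^2t^2+|t|^{2s}),\qquad t\in\R.
\end{equation}
Thus $t\mapsto\tilde g(t\Theta)$ has $\C^s$ norm at most $CR$ on $(-1,1)$. In particular $\tilde g(t\Theta)=\tilde g(0)+tL\Theta+O(Rt^2)$, so that $\partial_\Theta^2\tilde a(0)\le2|L\Theta|^2+CR$. It follows that
\begin{equation}\label{gline}
R\le C(1+|L\Theta|),\qquad|\partial_\Theta^j\tilde g(0)|\le CR\quad(2\le j<s).
\end{equation}
We claim that also
\begin{equation}\label{bline}
|\partial_\Theta\tilde b(0)|\le CR+C_\Lambda,\qquad|\partial_\Theta^j\tilde b(0)|\le C_\Lambda R\quad(2\le j<2s).
\end{equation}
On the segment $|t|<1/R$ we have $|\tilde b|\le\tilde a\le C$ by \eqref{line}, and \eqref{interp} gives the first bound. On the same segment $|\partial_\Theta^{2i}\tilde b|\le C_\Lambda$ for $2\le2i<s+1$. Applying \eqref{interp} to this derivative gives $|\partial_\Theta^{2i+1}\tilde b(0)|\le C_\Lambda R$. This covers $2\le j<s+1$. For $j\ge s+1$, use the segment $|t|<T=R^{1/(s-1)}$, on which $|\tilde b|\le CT^{2s}$. Then \eqref{interp} gives $|\partial_\Theta^j\tilde b(0)|\le C_\Lambda T^{2s-j}\le C_\Lambda R$.

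\textbf{Step 2: local division.} Apply Lemma \ref{divide} to the homogeneous terms in the Taylor polynomials of $\tilde b$ and of the components of $\tilde g$, using \eqref{gline} and \eqref{bline}. The Taylor remainders have bounded $\C^s$ norm on the unit ball. There we obtain
\[
\tilde g(h)=\tilde g(0)+(\mathbb I+W(h))Lh+E(h),\qquad
\tilde b(h)=\tilde b(0)+w(h)\cdot Lh+e(h),
\]
where $W,E,e$ vanish at $0$, $|w(0)|\le C$, and the $\C^s$ norms of $W,E,w,e$ are at most $C_\Lambda$. Near $0$ put
\[
\tilde v=(\mathbb I+W^{\tr})^{-1}w,\qquad\tilde e=\tilde b(0)+e-\tilde v\cdot(\tilde g(0)+E).
\]
Then $|\tilde v(0)|,|\tilde e(0)|\le C$. Hence there is $0<\lambda<1$, depending on $\Lambda$ but not on $z$ or $k$, such that on $B(0,\lambda)$,
\begin{equation}\label{locdiv}
\tilde b=\tilde v\cdot\tilde g+\tilde e,\qquad|\tilde v|,|\tilde e|\le C_1,\qquad[\tilde v]_s,[\tilde e]_s\le C_\Lambda.
\end{equation}

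\textbf{Step 3: patching.} Define
\[
\rho(x)=\inf_z\Big\{m(z)^{\frac1{2s}}+\frac2\lambda|x-z|\Big\}.
\]
This function is $\frac2\lambda$-Lipschitz, is at most $m^{1/2s}$, and has the same zeros as $m$. Apply Lemma \ref{part} with $K=\frac2\lambda$ and $c=\frac\lambda8$, and put $d_\nu=\rho(x_\nu)$. Then $|\rho-d_\nu|\le d_\nu/4$ on $B_\nu$.

The infimum defining $d_\nu$ is attained at a point within $\lambda d_\nu/2$ of $x_\nu$, at which $m\le d_\nu^{2s}$. Since $m(x_\nu)\ge d_\nu^{2s}$, some $z_\nu$ on the segment between these points has $m(z_\nu)=d_\nu^{2s}$. Choose $k(\nu)$ with $a_{k(\nu)}(z_\nu)=m(z_\nu)$. As $B_\nu\subset B(z_\nu,\lambda d_\nu)$, undoing the scaling in \eqref{locdiv} gives
\[
b=v_\nu\cdot g_{k(\nu)}+e_\nu,\qquad|v_\nu|\le C_1d_\nu^s,\qquad|e_\nu|\le C_1d_\nu^{2s}\qquad\text{on }B_\nu,
\]
with $\|v_\nu\|_{s,B_\nu}\lesssim d_\nu^s$ and $\|e_\nu\|_{s,B_\nu}\lesssim d_\nu^{2s}$. Set
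\[
V_k=\sum_{k(\nu)=k}\psi_\nu^2v_\nu,\qquad e_*=\sum_\nu\psi_\nu^2e_\nu,\qquad\omega=\sum_\nu\psi_\nu^2d_\nu^{2s}.
\]
Lemma \ref{part}(3) shows that $V_k\in\C^s$ and $\omega\in\C^{2s}$. On all of $\R^M$ we have
\[
b=V_1\cdot g_1+V_2\cdot g_2+e_*,\qquad|V_k|^2\le C_1^2\omega,\qquad|e_*|\le C_1\omega,\qquad\omega\le(4/3)^{2s}m.
\]
Let $C_2=C_1^2+C_1+1$. Regarding $g_k$ and $V_k$ as rows, we get
\[
\begin{bmatrix}a_1+C_2\omega&b\\b&a_2+C_2\omega\end{bmatrix}
=\begin{bmatrix}g_1\\V_1\end{bmatrix}\begin{bmatrix}g_1\\V_1\end{bmatrix}^{\tr}
+\begin{bmatrix}V_2\\g_2\end{bmatrix}\begin{bmatrix}V_2\\g_2\end{bmatrix}^{\tr}+\mathbf N,
\]
where
\[
\mathbf N=\begin{bmatrix}C_2\omega-|V_2|^2&e_*\\e_*&C_2\omega-|V_1|^2\end{bmatrix}\succcurlyeq\omega\mathbb I.
\]
On $B_\nu$ we have $\omega\approx d_\nu^{2s}$ and $\|\mathbf N\|_{s,B_\nu}\lesssim d_\nu^{2s}$. The square root is smooth on positive definite matrices, so $\|\mathbf N^{1/2}\|_{s,B_\nu}\lesssim d_\nu^s$, and $\mathbf N^{1/2}\in\C^s$ by Lemma \ref{part}(3).

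Finally take $C_0=2+(4/3)^{2s}C_2$. The remaining diagonal terms $(C_0-1)a_k-C_2\omega$ are in $\C^{2s}$ and lie between $a_k$ and $C_0a_k$. They are $\SOS_s$ by Theorem \ref{scalar}.
\end{proof}

\subsection{Proofs of the main decomposition theorems}

\begin{proof}[Proof of Theorem \ref{size}]
Necessity follows by reading off the diagonal entries of a $p$-decomposition. For sufficiency we use induction on $p$, assuming in place of \eqref{grad} only that $a_{kk}^\eps$ is slow. Let $\gamma=\frac12+s\eps\ge1$. Form the $1$-Square Decomposition
\[
\A=\mathbf Z_1+\diag(0,\mathbf Q),\qquad q_{kj}=a_{kj}-\frac{a_{1k}a_{1j}}{a_{11}},\quad k,j\ge2.
\]
If $a_{11}=\sum_ig_i^2$ with $g_i\in\C^s$, then $\mathbf Z_1=\sum_iX_iX_i^{\tr}$, where
\[
X_i=\Big(g_i,\frac{a_{12}g_i}{a_{11}},\dots,\frac{a_{1n}g_i}{a_{11}}\Big)^{\tr}.
\]
Lemma \ref{quot}(1) gives $X_i\in\C^s$ and $\mathbf Q,\mathbf Z_1\in\C^{2s}$. Since $\xi^{\tr}\mathbf Q\xi$ is the minimum over $t$ of the form $\A$ at $(t,\xi)$, we have
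\[
\beta\diag(a_{22},\dots,a_{nn})\preccurlyeq\mathbf Q\preccurlyeq n\diag(a_{22},\dots,a_{nn}).
\]
So $\mathbf Q$ is admissible, $\beta a_{kk}\le q_{kk}\le a_{kk}$, and $\mathbf Z_1+\mathbf D_2\sim\A\sim\mathbf D_1$. This finishes the case $p=2$.

Now let $2\le k<p$. Then $q_{kk}^\eps$ is slow, and for $j\ne k$,
\[
|q_{kj}|\lesssim a_{kk}^\gamma+a_{kk}^\gamma a_{11}^{\gamma-1}\lesssim q_{kk}^\gamma.
\]
Moreover $a_{1k}^2\le(1-\beta)a_{11}a_{kk}$, so $q_{kk}$ is $\SOS_s$ by Lemma \ref{quot}(2). By induction $\mathbf Q$ has a $(p-1)$-decomposition. Together with $\mathbf Z_1$, it gives a $p$-decomposition of $\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hess}]
Write $\A=\begin{bmatrix}\A'&\mathbf B\\\mathbf B^{\tr}&\A''\end{bmatrix}$ with $\A'$ of size $p-1$, and let $\mathbf D=\A'_{\diag}$. The entries of $\mathbf D$ are $\SOS_s$ by Theorem \ref{scalar}. Let $C_0\ge1$ serve in Lemma \ref{two} for every pair of these entries, and put $\kappa=\beta/(4nC_0)$. By \eqref{small} there is $t>0$ such that each inner entry satisfies $|a_{kj}|\le\kappa m_{kj}$ wherever $m_{kj}\le2t$.

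We first remove the inner entries where the diagonal is small. Let $\vartheta$ be smooth, equal to $0$ on $[0,1]$ and to $\frac\pi2$ on $[2,\infty)$, and put $\chi_k=\sin\vartheta(a_{kk}/t)$. Let $\mathbf E$ be the matrix of size $p-1$ with zero diagonal and entries $e_{kj}=(1-\chi_k\chi_j)a_{kj}$ for $k\ne j$. Then $|e_{kj}|\le\kappa m_{kj}$, so $\mathbf E\preccurlyeq\frac\beta4\mathbf D$. Also $e_{kj}$ satisfies \eqref{second}, since it is in $\C^{2s}$ and equals $a_{kj}$ where $m_{kj}<t$. Apply Lemma \ref{two} to each $e_{kj}/\kappa$ and sum over the pairs. This shows that
\begin{equation}\label{Esos}
\mathbf E+\tfrac\beta4\mathbf D\quad\text{is }\SOS_s.
\end{equation}

Next let $\mathbf H=\A'-\mathbf E-\frac\beta2\mathbf D$ and $\theta=1-\frac\beta2$. The entries of $\mathbf H$ are $\theta a_{kk}$ and $\chi_k\chi_ja_{kj}$, and
\begin{equation}\label{Hlow}
\begin{bmatrix}\mathbf H&\mathbf B\\\mathbf B^{\tr}&\A''\end{bmatrix}\succcurlyeq\frac\beta4\A_{\diag}.
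\end{equation}
Let $\zeta\ge0$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\mathbf X=\diag(\chi_k)$ and $\mathbf Y=\diag(\zeta(a_{kk}/t))$. Since $\mathbf X\mathbf Y=0$,
\[
\mathbf H=\mathbf X\big(\A'-\tfrac\beta2\mathbf D+\mathbf Y\big)\mathbf X+\theta(\mathbb I-\mathbf X^2)\mathbf D.
\]
The first matrix in parentheses is uniformly positive definite, so it has a $\C^{2s}$ square root. Also $1-\chi_k^2=\cos^2\vartheta(a_{kk}/t)$. Hence $\mathbf H=\mathbf G\mathbf G^{\tr}$ with $\mathbf G\in\C^s$, and the rows of $\mathbf G$ satisfy $|G_k|^2=\theta a_{kk}$.

We now absorb the outer entries, if there are any. Let $^+$ denote the Moore--Penrose inverse. At a given point, the indices with $a_{kk}\le t$ have no off diagonal entries in $\mathbf H$, and $\mathbf Y$ vanishes on the other indices. Checking these two blocks separately gives
\[
\mathbf H^+=\theta^{-1}\mathbf D^++\big\{(\mathbf H+\mathbf Y)^{-1}-(\theta\mathbf D+\mathbf Y)^{-1}\big\}.
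\]
The term in braces is in $\C^{2s}$, since both inverted matrices are uniformly positive definite. Lemma \ref{quot}(1) handles the terms involving $\mathbf D^+$, and we obtain
\[
\mathbf V=\mathbf B^{\tr}\mathbf H^+\mathbf G\in\C^s,\qquad\mathbf V\mathbf V^{\tr}=\mathbf B^{\tr}\mathbf H^+\mathbf B\in\C^{2s}.
\]
The $k$th row of $\mathbf B$ vanishes where $a_{kk}=0$, so $\mathbf G\mathbf V^{\tr}=\mathbf H\mathbf H^+\mathbf B=\mathbf B$. Put $\mathbf Q_p=\A''-\mathbf V\mathbf V^{\tr}\preccurlyeq\A''$. Evaluating \eqref{Hlow} at $(-\mathbf H^+\mathbf B\xi,\xi)$ gives $\mathbf Q_p\succcurlyeq\frac\beta4\A''_{\diag}$. Altogether,
\[
\A=\begin{bmatrix}\mathbf G\\\mathbf V\end{bmatrix}\begin{bmatrix}\mathbf G\\\mathbf V\end{bmatrix}^{\tr}
+\diag\big(\mathbf E+\tfrac\beta4\mathbf D,0\big)+\frac\beta4\sum_{k<p}a_{kk}\,\mathbf e_k\otimes\mathbf e_k+\diag(0,\mathbf Q_p).
\]
Take $\mathbf Z_k=\frac\beta4a_{kk}\,\mathbf e_k\otimes\mathbf e_k$ for $2\le k<p$. Let $\mathbf Z_1$ be the sum of the first two terms and $\frac\beta4a_{11}\mathbf e_1\otimes\mathbf e_1$. It is in $\C^{2s}$, it is $\SOS_s$ by \eqref{Esos}, and it lies between $\frac\beta4a_{11}\mathbf e_1\otimes\mathbf e_1$ and $\A$. So this is a $p$-decomposition.
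\end{proof}

\section{Counterexamples}

A factorization of a $2\times2$ matrix function $\begin{bmatrix}a&b\\b&c\end{bmatrix}$ amounts to a pair of maps $u,v$ into some $\R^N$ with
\begin{equation}\label{gram}
|u|^2=a,\qquad u\cdot v=b,\qquad|v|^2=c.
\end{equation}
A $2$-decomposition gives the same relations with $|v|^2\le c$. In the two matrix models below, \eqref{gram} forces incompatible values of $\partial u\cdot\partial v$ at two different points.

\subsection{A diagonally dominant matrix that is not a sum of $C^1$ squares}

One might hope that diagonal dominance alone could replace \eqref{small} and \eqref{second}; compare Krylov \cite{Kry}, who studies Lipschitz decompositions of such matrices. We show that it cannot. For $0<\theta\le1$, $Y\in\R^2$ and $z=(t_1,t_2,w_1,w_2)\in\R^4$, let $\mathbf T_\theta(Y,z)$ have entries
\begin{align*}
a&=\theta^2|Y|^2+(Y_1-t_1w_1)^2+(Y_2-t_2w_1)^2+t_1^2t_2^2+w_1^4,\\
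c&=\theta^2|Y|^2+(Y_1-t_2w_2)^2+(Y_2-t_1w_2)^2+t_1^2t_2^2+w_2^4,\\
b&=3\theta^2Y_1Y_2.
\end{align*}
This matrix is unchanged when $(Y_1,t_1)$ and $(Y_2,t_2)$ are interchanged.

\begin{lemma}\label{linear}
Let $u,v$ be linear in $(Y_1,Y_2,X_1,X_2)$, with $u\cdot v$ independent of $X$ and
\[
|u|^2=\theta^2|Y|^2+(Y_1-X_1)^2+Y_2^2,\qquad|v|^2=\theta^2|Y|^2+Y_1^2+(Y_2-X_2)^2.
\]
Then $|\partial_{Y_1}u\cdot\partial_{Y_2}v|\le\theta^2$.
\end{lemma}

\begin{proof}
The lengths show that $u=U_1Y_1+U_2Y_2+U_0X_1$ and $v=V_1Y_1+V_2Y_2+V_0X_2$, with $|U_1+U_0|=|V_2+V_0|=\theta$. The coefficients $U_0\cdot V_2$, $U_1\cdot V_0$ and $U_0\cdot V_0$ of $u\cdot v$ vanish. Hence $U_1\cdot V_2=(U_1+U_0)\cdot(V_2+V_0)$.
\end{proof}

\begin{theorem}\label{dominant}
The entries of $\mathbf T_\theta$ satisfy $|b|\le3\theta\min\{a,c\}$, yet $\mathbf T_\theta$ is not a finite sum of squares of $C^1$ vector fields in any neighbourhood of the origin.
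\end{theorem}

\begin{proof}
Let $W=Y-w_1(t_1,t_2)$. Then $Y_1Y_2=W_1Y_2+W_2Y_1-W_1W_2+t_1t_2w_1^2$, so
\[
|Y_1Y_2|\le|W||Y|+\tfrac12\big(|W|^2+t_1^2t_2^2+w_1^4\big)\le\frac a{2\theta}+\frac a2\le\frac a\theta.
\]
The same argument applies to $c$.

Suppose that $u,v\in C^1$ satisfy \eqref{gram}. For small $\tau\ne0$, both vanish at the point $Y=w=0$, $t=(\tau,0)$. Their differentials there, in the variables $Y$ and $X=\tau w$, satisfy the hypotheses of Lemma \ref{linear}. Letting $\tau\to0$, we get $|\partial_{Y_1}u\cdot\partial_{Y_2}v|\le\theta^2$ at the origin. By symmetry, $|\partial_{Y_2}u\cdot\partial_{Y_1}v|\le\theta^2$ there as well. But $u(0)=v(0)=0$, so these two products add up to the coefficient $3\theta^2$ of $Y_1Y_2$ in $b$, a contradiction.
\end{proof}

\subsection{Two positive definite models}

For $Y\in\R^2$ and $z\in\R$ let
\[
\mathbf S(Y,z)=\begin{bmatrix}1+|Y|^2&3Y_2\\3Y_2&1+(Y_1-z)^2+Y_2^2+(z^2-400)^2\end{bmatrix}.
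\]
Here $\min\{a,c\}\ge1+Y_2^2$, and $a+c\ge\frac12z^2+(z^2-400)^2\ge100$. Therefore $|b|\le\frac32\min\{a,c\}$ and $b^2\le\frac9{50}ac$, so that $\mathbf S\succcurlyeq\frac12\mathbf S_{\diag}$.

\begin{lemma}\label{rigid}
Let $\mathbf T$ be $\mathbf S$ or $\mathbb I+\mathbf T_\theta$. Given $N$ and $K$, there is $R\ge1$ such that no maps $u,v:B(0,R)\to\R^N$ with $[u]_s,[v]_s\le K$ satisfy \eqref{gram} for the matrix function $(y,z)\mapsto\mathbf T(Ry,z)$. For $\mathbf T=\mathbf S$ this remains true with $|v|^2\le c$ in \eqref{gram}.
\end{lemma}

\begin{proof}
Suppose that such maps exist for all $R$. On the ball of radius $\rho=R^{1/(s-1)}\le R$ we have $|u|,|v|\le C(1+R\rho+\rho^2)\le CR\rho$, and $\rho^s=R\rho$. By \eqref{interp}, $\nabla u$ and $\nabla v$ have Lipschitz constant at most $CR/\rho$ there. Now consider $u(Y/R,z)$ and $v(Y/R,z)$. These maps are locally bounded, their seminorms $[\,\cdot\,]_s$ are at most $K$, and their $Y$-derivatives have Lipschitz constant at most $C/\rho$ on $B(0,\rho)$. Along a sequence $R\to\infty$ they therefore converge to maps
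\[
u=U_1Y_1+U_2Y_2+u_0(z),\qquad v=V_1Y_1+V_2Y_2+v_0(z),
\]
with \emph{constant} vectors $U_i,V_i$ and $[u_0]_s,[v_0]_s\le K$. These limits satisfy the assumed relations for $\mathbf T(Y,z)$ everywhere.

\textbf{Case} $\mathbf T=\mathbf S$. Letting $Y_2\to\infty$ shows that $|U_2|,|V_2|\le1$. Also $|u_0|=1$. Evaluating $v$ at $(Y,z)=(\pm20,0,\pm20)$ gives $|v_0(\pm20)\pm20V_1|\le1$. So the coefficient of $Y_2$ in $u\cdot v$ at $z=\pm20$ satisfies
\[
3=U_2\cdot v_0(\pm20)+u_0(\pm20)\cdot V_2\le2\mp20\,U_2\cdot V_1.
\]
Adding the two inequalities gives $6\le4$.

\textbf{Case} $\mathbf T=\mathbb I+\mathbf T_\theta$. Put $t=(\tau,0)$ and $w=X/\tau$, and let $\tau\to\infty$. As functions of $X$, the maps $u_0,v_0$ are locally bounded and have seminorms at most $K\tau^{-s}$. Along a subsequence they converge to polynomials with squared lengths $1+X_1^2$ and $1+X_2^2$, which must be affine. The linear parts of the resulting limits of $u,v$ satisfy the hypotheses of Lemma \ref{linear}, so $|U_1\cdot V_2|\le\theta^2$. Taking $t=(0,\tau)$ instead gives $|U_2\cdot V_1|\le\theta^2$. This contradicts $U_1\cdot V_2+U_2\cdot V_1=3\theta^2$.
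\end{proof}

\subsection{Flat elliptical examples}

Put $x_\ell=2^{-\ell}\mathbf e_1$ and $r_\ell=2^{-\ell}/20$ for $\ell\ge1$. The balls $B(x_\ell,4r_\ell)$ are disjoint.

\begin{lemma}\label{glue}
Let $\mathbf P_\nu=[p^\nu_{kj}]$ be positive definite matrix polynomials of degree at most four. Suppose that their coefficients tend to zero and that $\mathbf P_\nu\succcurlyeq\frac12(\mathbf P_\nu)_{\diag}$. If $\nu(\ell)$ increases fast enough, there is a flat elliptical $\A$ with the following properties.
\begin{enumerate}
\item $\A(x_\ell+x)=\mathbf P_{\nu(\ell)}(x)$ for $|x|<r_\ell$.
\item For $k\ne j$, the entry $a_{kj}$ vanishes outside the balls $B(x_\ell,3r_\ell)$. On the $\ell$th ball, $|a_{kj}|/a_{ll}\le\sup|p^{\nu(\ell)}_{kj}|/p^{\nu(\ell)}_{ll}$ for each $l$.
\item Let $\alpha\ge0$, with $\alpha<1$ if $k=j$. If $|\nabla^ip^\nu_{kj}|\le C(p^\nu_{ll})^\alpha$ on $B(0,1)$ for all large $\nu$, with $C$ independent of $\nu$, then $|\nabla^ia_{kj}|\lesssim a_{ll}^\alpha$ on $\R^M$.
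\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\le\varphi\le1$ be smooth and vanish exactly for $|x|\le1$. Require that $\varphi=e^{-1/(|x|-1)}$ for $|x|$ slightly larger than $1$, and $\varphi=1$ for $|x|\ge2$. Put
\[
\eta(x)=e^{-1/|x|^2}\prod_\ell\varphi\Big(\frac{x-x_\ell}{r_\ell}\Big).
\]
At each point at most one factor of the product differs from $1$, and then $r_\ell\approx|x|$. Powers of $1/|x|$ are absorbed by any positive power of $e^{-1/|x|^2}$. Hence $|\nabla^i\eta|\le C_{i,\alpha}\eta^\alpha$ for all $i$ and all $\alpha<1$. Take $\chi\in C_c^\infty(B(0,3))$, nonnegative and equal to $1$ on $B(0,2)$, and define
\[
\A(x)=\eta(x)\mathbb I+\sum_\ell\chi\Big(\frac{x-x_\ell}{r_\ell}\Big)\mathbf P_{\nu(\ell)}(x-x_\ell).
\]
Let $\eta_\ell$ be the infimum of $e^{-1/|x|^2}$ on $B(x_\ell,3r_\ell)$. Take $\nu(\ell)$ so large that the derivatives of order at most $\ell$ of the $\ell$th term are bounded by $\eta_\ell^\ell$. Then $\A$ is flat elliptical, and (1) and (2) hold.

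In (3) we may disregard finitely many of the balls, since $a_{ll}$ is bounded below away from the origin. The term $\eta\mathbb I$ satisfies the required bound everywhere. On $B(x_\ell,2r_\ell)$ the $\ell$th term does so by hypothesis. On the rest of its support $a_{ll}\ge\eta_\ell$, so it does so there when $\ell\ge\max\{i,\alpha\}$.
\end{proof}

\subsubsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{sharp}]
For parts (1) and (2) let $\mathbf T=\mathbf S$. For part (3) let $\mathbf T=\mathbb I+\mathbf T_\theta$ with $\theta=\frac1{6\nu}$. Let $R=R_\nu$ be given by Lemma \ref{rigid} with $N=\nu$ and $K=\nu^2$, and set
\[
\mathbf P_\nu(y,z)=\nu^{-2}\,\Delta\,\mathbf T\Big(\frac{Ry}d,\frac zd\Big)\Delta,\qquad\Delta=\diag(d^\sigma,d^s).
\]
In (2) and (3) we take $\sigma=s$. In (1) we take $\sigma=\frac1{2\eps_\nu}\in(1,s)$, where $\frac1{2s}<\eps_\nu<\eps$ and $\eps_\nu\to\eps$. The number $0<d\le1/(\nu R)$ is chosen last, and $C_\nu$ will denote constants independent of $d$. We drop the superscript $\nu$ from the entries.

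Every monomial of degree four in $\mathbf T$ involves only $z$. Hence, with $C$ independent of $\nu$,
\[
|\nabla^4p_{kk}|\le C\nu^{-2}d^{2s-4}\le Cp_{kk}^{1-\frac2s}.
\]
Higher derivatives vanish, and the coefficients of lower degree tend to zero with $d$. So for small $d=d_\nu$, Lemma \ref{glue} produces a flat elliptical $\A$ whose diagonal entries satisfy \eqref{even}. We may assume that $1/\nu(\ell)\le r_\ell$.

Suppose that $\A$ had the decomposition in question, with rows $u,v\in\C^s$. For large $\nu=\nu(\ell)$, these rows have at most $\nu$ components and seminorms at most $\nu$. Then $\nu d^{-\sigma}u(x_\ell+dx)$ and $\nu d^{-s}v(x_\ell+dx)$, for $|x|<R$, contradict Lemma \ref{rigid}. It remains to check the asserted inequalities.

\textbf{Part (1).} Here
\[
p_{11}=\nu^{-2}d^{2\sigma}\big(1+R^2|y|^2/d^2\big),\qquad p_{12}=3\nu^{-2}Rd^{\sigma+s-1}y_2.
\]
Since $d\le C_\nu p_{11}^{\eps_\nu}$, we obtain
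\[
|\nabla^ip_{11}|\le C_\nu p_{11}^{1-i\eps_\nu}\quad(i=1,2),\qquad
|\nabla^ip_{12}|\le C_\nu p_{11}^{\frac12+(s-i)\eps_\nu}\quad(i=0,1),
\]
and all higher derivatives vanish. Choose $d$ so small that $p_{11}\le1$ and $C_\nu p_{11}^{\eps-\eps_\nu}\le1$ on the unit ball. Lemma \ref{glue}(3) then gives
\begin{equation}\label{full}
\begin{aligned}
|\nabla^ia_{11}|&\lesssim a_{11}^{1-i\eps}&&\text{for }i=1,2,\\
|\nabla^ia_{11}|&\lesssim a_{11}^{\alpha}&&\text{for }i\ge3\text{ and }\alpha<1,\\
|\nabla^ia_{12}|&\lesssim a_{11}^{\alpha}&&\text{for }i=0,1\text{ and }\alpha<\tfrac12+(s-i)\eps,\\
|\nabla^ia_{12}|&\lesssim a_{11}^{\alpha}&&\text{for }i\ge2\text{ and all }\alpha.
\end{aligned}
\end{equation}

\textbf{Part (2).} The entry $p_{12}$ is linear, and $|p_{12}|\le\frac32\min\{p_{11},p_{22}\}$. Apply parts (2) and (3) of Lemma \ref{glue}.

\textbf{Part (3).} Theorem \ref{dominant} gives $|p_{12}|\le\frac1{2\nu}p_{ll}$ for $l=1,2$. As $m_{12}$ is small only near the origin, Lemma \ref{glue}(2) yields \eqref{small}. Next, $p_{12}$ is quadratic, and for small $d$ we have on the unit ball
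\[
|\nabla^2p_{12}|\le C_\nu d^{2s-2}\le C_\nu p_{ll}^{1-\frac1s}\le p_{ll}^{1-\frac1s-\frac1\nu}.
\]
Lemma \ref{glue}(3) gives the remaining bounds.

\textbf{Part (4).} This is a variant of the examples in \cite{BBCP,KoSa1}. Hilbert \cite{Hil} showed that some nonnegative quartic form in four variables is not a sum of squares of polynomials. The cone of such sums is closed, so the form can be taken positive definite. Dehomogenizing gives a quartic $F\approx1+|x|^4$ on $\R^3$ that is not a sum of squares of polynomials.

Let $P_\nu(x)=d^{2\sigma}F(x/d)$, where $2<\sigma=\sigma_\nu\uparrow s$, and $d=d_\nu\to0$ so fast that $d^{s-\sigma}\to0$. Then $|\nabla^4P_\nu|\le Cd^{2\sigma-4}\le CP_\nu^{1-2/\sigma}$. Lemma \ref{glue} gives a function $f$ with the asserted bounds, and we may arrange that $r_\ell/d_{\nu(\ell)}\to\infty$. If $f=|g|^2$ with $g\in\C^s$, then the maps $d^{-\sigma}g(x_\ell+dx)$ have squared length $F$ on balls exhausting $\R^3$, and their seminorms tend to zero. A subsequence converges to a polynomial map with squared length $F$, a contradiction.
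\end{proof}

\begin{proof}[Proof of Corollary \ref{answer}]
If $\eps_0<\frac12$, take the example of Theorem \ref{sharp}(1) with $s=2$ and $\eps=\eps_0$. By \eqref{full}, it satisfies \eqref{KSd} for $\eps>\eps_0$ and \eqref{KSo} for $\eps<\eps_0$, once $\delta'$ and $\delta''$ are small. It has no $2$-decomposition even of order $2$.

Conversely, suppose that $\A$ satisfies the inequalities required of a sharpness example at $\eps_0$. As in Remark \ref{contains}, \eqref{even} holds for $k<p$ whenever $s>2$ is close enough to $2$. If $p=n+1$, then \eqref{KSo} with $\eps=\frac14$ gives \eqref{small} and \eqref{second} for $s$ close to $2$, and Theorem \ref{hess} decomposes $\A$.

Finally let $\eps_0\ge\frac12$, with $p$ arbitrary. By \eqref{KSd}, $|\nabla^2a_{kk}|\lesssim a_{kk}^{1-2\eps_1}$ for $k<p$ and some $\frac14\le\eps_1<\frac12$. Then \eqref{G0} with $s=2$ gives $a_{kk}\lesssim a_{kk}(x)$ on $B(x,a_{kk}(x)^{\eps_1})$, and \eqref{interp} gives \eqref{grad} with parameter $\eps_1$. Since $\eps_1<\eps_0$, condition \eqref{KSo} holds with this parameter, and so does \eqref{off} for $s$ close to $2$. Theorems \ref{scalar} and \ref{size} now decompose $\A$.
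\end{proof}

\end{document}
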